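\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\PP}{\mathbb P}
\newcommand{\bn}{\mathbf n}
\newcommand{\bp}{\mathbf p}
\newcommand{\btau}{\boldsymbol\tau}
\newcommand{\bsigma}{\boldsymbol\sigma}
\newcommand{\jump}[1]{[\![#1]\!]}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\ec}{e_{\rm c}}
\newcommand{\enc}{e_{\rm nc}}

\title{A Constructive Prager--Synge Identity and\\
Robust Equilibrated Error Estimators without Quasi-Monotonicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

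\begin{document}
\maketitle

\begin{abstract}
The generalized Prager--Synge identity writes the energy error of a piecewise
$H^1$ function as a sum of two infima. For diffusion problems in two and three
dimensions, we construct a potential and an equilibrated flux that attain both
infima up to a constant. The resulting estimator has reliability constant one.
Its global efficiency constant is independent of the jumps and the distribution
of the coefficient, of the polynomial degree, and of the discretization method.
The construction consists of explicit local formulas and two solves with a
sparse matrix having one unknown per element.

A nonlocal step is necessary. For the Crouzeix--Raviart element and contrast $R$,
we prove that every locally computed estimator loses a factor $R^{1/4}$, and that
this exponent is sharp. In particular, the jump-independent reliability bound
stated by Cai, He, and Zhang does not hold.
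\end{abstract}

\section{Introduction}

An equilibrated a posteriori estimator bounds the energy error from above with
constant one, and can therefore certify a computation on any mesh. For interface
problems one also wants the overestimation to remain bounded as the jumps of the
diffusion coefficient grow. Estimators with jump-independent constants are
called robust.

For conforming elements, equilibrated estimators rest on the identity of Prager
and Synge \cite{PS}. Robust residual estimators \cite{BV,Pet} and robust
equilibrated estimators \cite{CZ} are known for quasi-monotone coefficients.
Without this assumption the best approximation error cannot be localized
robustly \cite{TV}, and the robust bounds of \cite{Voh} measure the error in a
dual norm. Li \cite{Li} recently proved that, for conforming linear elements
and contrast $R$, every locally computable estimator loses a factor $R^{1/4}$.

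Discontinuous elements have been thought to escape this difficulty. The
estimators of \cite{Ain,CHZa}, which use a piecewise polynomial potential, are
reliable, but their efficiency bounds depend on the jumps or need
quasi-monotonicity. Cai, He, and Zhang \cite{CHZ} extended the Prager--Synge
identity to piecewise $H^1$ functions. For nonconforming elements of odd order in
two dimensions, they recovered a Raviart--Thomas flux and an averaged gradient,
giving estimators $\eta_\sigma^{RT}$ and $\eta_\rho$. They proved robust local
efficiency, and their Theorem~5.1 states that
\begin{equation}\label{chz}
 \|A^{1/2}\nabla_h(u-u_\cT)\|\le \eta_\sigma^{RT}+C_r\,\eta_\rho+C\,\osc
\end{equation}
with constants independent of the jumps, for every distribution of the
coefficient $A$. The constant $C_r$ is unknown and may depend on the degree. A
similar statement for residual estimators appears in \cite{CHZb}; it is quoted in
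\cite{Li} as the positive counterpart of the conforming result. Further flux
recoveries are given in \cite{He}. For the Laplacian, guaranteed estimators that
are robust in the polynomial degree are due to Ern and Vohral\'{\i}k
\cite{EV15,EV20}.

Our aim is an estimator that is both guaranteed and robust for all coefficient
distributions. For \emph{every} piecewise $H^1$ function $w$, in two and three
dimensions, we construct an equilibrated estimator $\eta$ such that
\begin{equation}\label{goal}
 \|A^{1/2}\nabla_h(u-w)\|\le\eta\le C\,\|A^{1/2}\nabla_h(u-w)\|
\end{equation}
(Theorem~\ref{main}). Here $C$ depends only on the shape regularity of the mesh
and on the anisotropy of $A$ within single elements. There is no oscillation
term. The result covers nonconforming elements of odd and even order,
discontinuous Galerkin elements, and conforming elements, uniformly in the
degree. For piecewise polynomials we also give a robust estimator that needs
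only the usual residuals and a graph Laplacian (Theorem~\ref{net}).

Both estimators use a global sparse matrix with one unknown per element. Some
nonlocal step is unavoidable: Theorem~\ref{neg} shows that the obstruction found
by Li also occurs for the Crouzeix--Raviart element. In particular,
\eqref{chz} is false with jump-independent constants. We show that it holds
with $C_r$ of order $R^{1/4}$, and we give a local, guaranteed estimator whose
local efficiency constant has this optimal order (Section~\ref{sec:local}). To
our knowledge, \eqref{goal} is thus the first robust two-sided bound in the
energy norm for arbitrary coefficient distributions.

The lower bound on the error in \eqref{goal} is global; we do not claim it
element by element. Evaluating $\eta$ requires integrals of explicit
non-polynomial functions, and we do not analyze their quadrature. The estimator
of Theorem~\ref{net} avoids these integrals, at the price of generic constants
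that depend on the degree.

The main tool is a lifting of jumps that is stable uniformly in the coefficient
(Theorem~\ref{lift}). It draws on several known ideas. Its singular functions
imitate those of Kellogg \cite{Kel}. The geometric mean in our graph Laplacian
is the corner conductance found by Keller \cite{Keller}; see \cite{BP} for
network models of high-contrast media. The trees in Section~\ref{sec:tree}
follow the elder rule of persistent homology \cite{EH}, and the global step is
modeled on the coarse problem of balancing domain decomposition \cite{MB}.

Section~2 fixes the notation. Section~3 recalls the identity and constructs the
lifting. The estimators are defined in Section~4 and analyzed in Section~5.
Section~6 contains the counterexample.

\section{Model problem}

Let $\Omega\subset\mathbb R^d$, $d=2,3$, be a bounded, connected Lipschitz
polytope whose boundary is split into $\Gamma_D$, of positive measure, and
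$\Gamma_N$. Given $f\in L^2(\Omega)$ and $g\in L^2(\Gamma_N)$, we consider
\[
 -\nabla\cdot(A\nabla u)=f \text{ in }\Omega,\qquad
 u=0\text{ on }\Gamma_D,\qquad -A\nabla u\cdot\bn=g\text{ on }\Gamma_N .
\]
With $H^1_D=\{v\in H^1(\Omega):v|_{\Gamma_D}=0\}$, the solution $u\in H^1_D$
satisfies
\[
 (A\nabla u,\nabla v)=(f,v)-(g,v)_{\Gamma_N}\qquad\forall\,v\in H^1_D .
\]
We write $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$ for the inner product and
norm of $L^2(\omega)$, and drop $\omega$ when it is $\Omega$.

\subsection{Triangulation}

Let $\cT$ be a conforming, shape regular simplicial mesh that resolves
$\Gamma_D$. On each $K\in\cT$ the matrix $A$ is constant, symmetric, and positive
definite, with smallest eigenvalue $\alpha_K$ and largest eigenvalue at most
$\kappa\alpha_K$, as in \cite{CHZ}. The numbers $\alpha_K>0$ are arbitrary. The
notation $a\lesssim b$ means $a\le Cb$ with $C$ depending only on $d$, $\kappa$,
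and the shape regularity. In $\lesssim_k$ the constant may also depend on a
polynomial degree $k$. Diameters are denoted by $h_K$ and $h_F$, and the hat
function of a vertex $z$ by $\varphi_z$.

Let $\cF_I,\cF_D,\cF_N$ be the sets of interior, Dirichlet, and Neumann facets,
and let $\cF_0=\cF_I\cup\cF_D$. We add one fictitious element $K_D$, adjacent to
all Dirichlet facets, with $\alpha_{K_D}=\infty$. All functions are zero on
$K_D$. Rank the elements by $\alpha_K$, breaking ties by a fixed numbering. For
$F\in\cF_0$, let $K_F^-$ be the lower and $K_F^+$ the higher adjacent element,
and set
\[
 \alpha_F=\alpha_{K_F^-},\qquad \jump{w}_F=(w|_{K_F^-}-w|_{K_F^+})|_F .
\]

Let $H^1(\cT)$ and $\PP_k(\cT)$ be the spaces of piecewise $H^1$ functions and
of piecewise polynomials of degree at most $k$. A function in $H^1(\cT)$ lies in
$H^1_D$ if and only if its jumps vanish on $\cF_0$. With the elementwise gradient
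$\nabla_h$, put $a_h(v,w)=(A\nabla_hv,\nabla_hw)$ and
\[
 \en{v}_\omega=\|A^{1/2}\nabla_hv\|_\omega,\qquad
 \|v\|_{1,K}^2=\|\nabla v\|_K^2+h_K^{-2}\|v\|_K^2,\qquad
 \|v\|_{\alpha,\omega}^2=\sum_{K\subset\omega}\alpha_K\|v\|_{1,K}^2 ,
\]
where $\omega$ is a union of elements. If $\bar v\in\PP_0(\cT)$ is the
elementwise mean of $v$, then
\begin{equation}\label{poin}
 \en{v}_\omega\lesssim\|v\|_{\alpha,\omega},\qquad
 \|v-\bar v\|_{\alpha,\omega}\lesssim\en{v}_\omega ,
\end{equation}
the latter by the Poincar\'e inequality on each element. For a given degree
$k\ge1$, let $f_{k-1}$ be the $L^2$ projection of $f$ onto $\PP_{k-1}(\cT)$, and
let $\osc^2=\sum_Kh_K^2\alpha_K^{-1}\|f-f_{k-1}\|_K^2$.

A \emph{ridge} is a vertex if $d=2$ and an edge if $d=3$. For a ridge $E$, let
$\cT_E\subset\cT$ and $\cF_E\subset\cF_0$ consist of the elements and facets
containing $E$, and let $\omega_E$ be the union of $\cT_E$. The cardinality of
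$\cT_E$ is $\lesssim1$, and its elements have comparable diameters. Set
$\omega_K=\bigcup_{E\subset K}\omega_E$. For $d=2$, integration over $E$ means
evaluation at $E$.

\section{Generalized Prager--Synge identity and a robust lifting}

The set of equilibrated fluxes is
\[
 \Sigma_f=\{\btau\in L^2(\Omega)^d:\ -(\btau,\nabla v)=(f,v)-(g,v)_{\Gamma_N}
 \ \ \forall\,v\in H^1_D\}.
\]
Its members lie in $H(\mathrm{div};\Omega)$, with divergence $f$ and normal trace
$g$ on $\Gamma_N$. For $w\in H^1(\cT)$, define the conforming error, the
nonconforming error, and the residual by
\begin{gather*}
 \ec=\inf_{\btau\in\Sigma_f}\|A^{-1/2}\btau+A^{1/2}\nabla_hw\|,\qquad
 \enc=\inf_{v\in H^1_D}\en{w-v},\\
 \Res(v)=(f,v)-(g,v)_{\Gamma_N}-a_h(w,v),\qquad v\in H^1_D .
\end{gather*}
The following identity is known \cite{EV15,CHZ}. We recall the projection
argument, which works in any dimension.

\begin{lem}\label{ps}
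For all $w\in H^1(\cT)$,
\[
 \en{u-w}^2=\ec^2+\enc^2
 \qquad\text{and}\qquad
 \ec=\sup_{0\ne v\in H^1_D}\Res(v)/\en{v}.
\]
\end{lem}

\begin{proof}
Let $w^*\in H^1_D$ satisfy $a_h(w-w^*,v)=0$ for all $v\in H^1_D$. Then
$\en{u-w}^2=\en{u-w^*}^2+\enc^2$. Since $\Res(v)=a_h(u-w^*,v)$, the supremum
equals $\en{u-w^*}$. For $\btau\in\Sigma_f$ we have
$\Res(v)=-(\btau+A\nabla_hw,\nabla v)$, so the supremum is at most $\ec$. The
flux $\btau=-A\nabla_h(w+u-w^*)\in\Sigma_f$ gives equality.
\end{proof}

Near-minimizers for both infima will come from the next theorem.

\begin{thm}[Robust lifting]\label{lift}
The linear operator $L:H^1(\cT)\to H^1(\cT)$ defined in \eqref{defL} has the
following properties.
\begin{enumerate}
\item[(i)] $(Lw)|_K$ depends only on the jumps $\jump{w}_F$ with $F\in\cF_E$,
$E\subset K$. In particular, $L=0$ on $H^1_D$.
\item[(ii)] $\jump{Lw}_F=\jump{w}_F$ for all $F\in\cF_0$.
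\item[(iii)] $\|Lw\|_{\alpha,K}\lesssim\|w\|_{\alpha,\omega_K}$ for all $K\in\cT$.
\end{enumerate}
Hence $P=I-L$ projects $H^1(\cT)$ onto $H^1_D$, and
$\|Pw\|_\alpha\lesssim\|w\|_\alpha$.
\end{thm}

The proof occupies the next three subsections. We fix a ridge $E$ and let $h$ be
the diameter of one element of $\cT_E$.

\subsection{A tree around each ridge}\label{sec:tree}

Consider the graph whose nodes are the elements of $\cT_E$, together with $K_D$
if $E$ lies in a Dirichlet facet, and whose arcs are the facets in $\cF_E$. It is
connected because $\Omega$ is Lipschitz. Call its highest node the root. For every
other node $J$, choose a simple path $\pi_J$ from $J$ to a higher node so that
\[
 \beta_J=\min_{F\in\pi_J}\alpha_F
\]
is as large as possible, and let $J'$ be the end of this path. Then
$\beta_J\le\alpha_J\le\alpha_{J'}$. Put
\begin{equation}\label{delta}
 \delta_J=\tfrac12(\beta_J/\alpha_J)^{1/2}\in(0,\tfrac12].
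\end{equation}
For a node $K$, let $\cA(K)$ be the chain $\{K,K',K'',\dots\}$ with the root
removed. All these objects depend on $E$. Sums $\sum_J$ run over the nodes other
than the root.

\begin{lem}\label{tree}
Let $F\in\cF_E$. If $J$ belongs to exactly one of $\cA(K_F^-)$ and $\cA(K_F^+)$,
then $\alpha_F\le\beta_J$.
\end{lem}

\begin{proof}
Delete all arcs $\tilde F$ with $\alpha_{\tilde F}<\alpha_F$. Let $\mathcal C$ be
the remaining component that contains $K_F^\pm$, and let $H$ be its highest node.
Each $J\in\mathcal C\setminus\{H\}$ is joined to $H$ within $\mathcal C$, so
$\beta_J\ge\alpha_F$. Hence $\pi_J$ lies in $\mathcal C$, and $J'\in\mathcal C$.
Both chains therefore stay in $\mathcal C$ until they reach $H$, and they agree
from there on.
\end{proof}

\subsection{Construction of the lifting}

Let $\rho=1-\sum_{z}\varphi_z$, the sum being over the vertices of $E$. If $a$ and
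$b$ are the two vertices of $K\in\cT_E$ not on $E$, the points of $K$ are
\[
 x=(1-\rho)\,y+\rho\,\big((1-\xi)a+\xi b\big),\qquad y\in E,\quad \rho,\xi\in[0,1].
\]
The facets of $K$ containing $E$ are $\{\xi=0\}$ and $\{\xi=1\}$. On such a facet
the coordinates $(\rho,y)$ are the same from both sides. Where $\rho<1/2$ we write
\[
 \rho=\tfrac12e^{-t},\qquad (t,y)\in Z=(0,\infty)\times E .
\]
Thus a function on $F\in\cF_E$ restricts to a function on $Z$. Conversely, a
function on $Z$ defines a function on $\omega_E$ that is independent of $\xi$; we
extend it by zero to $\rho\ge1/2$. Set
\[
 N(q)^2=\|\partial_tq\|_Z^2+\|\rho q\|_Z^2+h^2\|\rho\,\partial_yq\|_Z^2 ,
\]
where $\partial_y$ is the arclength derivative. Terms with $\partial_y$ are absent
if $d=2$.

We use three averaging operators. Two of them act on functions on $Z$:
\[
 T_\delta G(t,y)=\delta\int_0^te^{-\delta(t-s)}G(s,y)\,ds,\qquad
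 SG(t,y)=\frac1{|E|}\int_EG\big(t,(1-\rho)y+\rho\tilde y\big)\,d\tilde y ,
\]
with $S=I$ if $d=2$. The third is the extension from a facet used in \cite{BS,MS}.
If $b$ is the vertex of $K_F^-$ opposite to $F$, then
\[
 X_Fj(x)=\frac1{|F|}\int_Fj\big(x+\varphi_b(x)(\tilde x-b)\big)\,d\tilde x,
 \qquad x\in K_F^- .
\]

Given $w\in H^1(\cT)$, let $G_J=\sum_{F\in\pi_J}\pm\jump{w}_F$ on $Z$. The signs
are chosen so that each term is the trace from the element that the path leaves
minus the trace from the element that it enters. Define
\begin{equation}\label{defq}
 q_J=T_{\delta_J}SG_J,\qquad Y_K=\sum_{J\in\cA(K)}q_J,\qquad
 D_F=X_F\jump{w}_F-Y_{K_F^-}+Y_{K_F^+}\quad\text{on }K_F^- .
\end{equation}
With $a_F$ the vertex of $F$ not on $E$, let
\begin{equation}\label{defLE}
 (L_Ew)|_K=Y_K+\sum_{F\in\cF_E:\,K_F^-=K}\frac{\varphi_{a_F}}{\rho}\,D_F,
 \qquad K\in\cT_E .
\end{equation}
Finally, put
\begin{equation}\label{defL}
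 Lw=\sum_E\theta_E\,L_Ew,\qquad
 \theta_E=\begin{cases}
 \varphi_z,& E=\{z\},\\[1mm]
 \dfrac{\varphi_{z_1}\varphi_{z_2}}{1-\varphi_{z_1}}
 +\dfrac{\varphi_{z_1}\varphi_{z_2}}{1-\varphi_{z_2}},& E=[z_1,z_2].
 \end{cases}
\end{equation}

\begin{rem}\label{closed}
If $w$ is a piecewise polynomial, then $X_F\jump{w}_F$ is a polynomial and $SG_J$
is a polynomial in $(\rho,y)$. Moreover,
\[
 T_\delta(2\rho)^i=\frac{\delta}{i-\delta}\big((2\rho)^\delta-(2\rho)^i\big),
 \qquad i=0,1,2,\dots
\]
So $Lw$ has a closed form in terms of rational functions and the powers
$\rho^{\delta_J}$.
\end{rem}

\subsection{Stability of the lifting}

\begin{lem}\label{filter}
Let $0<\delta\le1/2$ and $G=\mu+\varepsilon$, where $N(\mu)<\infty$ and
$\varepsilon\in L^2(Z)$. Then $q=T_\delta SG$ vanishes at $t=0$, and
\begin{gather}
 N(q)\le\delta\big(\|SG-q\|_Z+\|\rho SG\|_Z+h\|\rho\,\partial_ySG\|_Z\big),
 \label{f1}\\
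 N(q)+\delta\|\mu-q\|_Z\lesssim N(\mu)+\delta\|\varepsilon\|_Z .\label{f2}
\end{gather}
\end{lem}

\begin{proof}
Young's inequality for the kernels $\delta e^{-\delta t}$ and
$\delta e^{-(1+\delta)t}$ gives
\[
 \|T_\delta v\|_Z\le\|v\|_Z,\qquad \|\rho T_\delta v\|_Z\le\delta\|\rho v\|_Z .
\]
Since $\partial_tq=\delta(SG-q)$ and $T_\delta$ commutes with $\partial_y$, we
obtain \eqref{f1}.

For $d=3$ and fixed $t$, the value $Sv(y)$ is the mean of $v$ over an interval of
length $\rho|E|$ containing $y$. We have
\begin{equation}\label{S}
 \|Sv\|_E+\rho h\|\partial_ySv\|_E\lesssim\|v\|_E,\qquad
 \|v-Sv\|_E+\rho h\|\partial_ySv\|_E\lesssim\rho h\|\partial_yv\|_E .
\end{equation}
Indeed, $\|Sv\|_E\le(1-\rho)^{-1/2}\|v\|_E$ by Minkowski's inequality, and
$\partial_ySv$ is $(1-\rho)/(\rho|E|)$ times the difference of the values of $v$
at the ends of the interval. This gives the first bound. The second follows from
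$|v-Sv|\le\rho|E|\,S|\partial_yv|$ and $\partial_ySv=(1-\rho)S\partial_yv$.

Put $\tilde\varepsilon=SG-\mu=(S\mu-\mu)+S\varepsilon$. By \eqref{S}, or trivially
if $d=2$,
\begin{equation}\label{f3}
 \|\tilde\varepsilon\|_Z+\|\rho SG\|_Z+h\|\rho\,\partial_ySG\|_Z
 \lesssim N(\mu)+\|\varepsilon\|_Z .
\end{equation}
Integration by parts in $t$ gives
\[
 \mu-q=e^{-\delta t}\mu(0,\cdot)+\delta^{-1}T_\delta\partial_t\mu
 -T_\delta\tilde\varepsilon .
\]
The trace inequality on $0<t<1$ gives $\|\mu(0,\cdot)\|_E\lesssim N(\mu)$. Hence
$\delta\|\mu-q\|_Z\lesssim N(\mu)+\delta\|\varepsilon\|_Z$. Since
$SG-q=\mu-q+\tilde\varepsilon$, the bound on $N(q)$ follows from \eqref{f1} and
\eqref{f3}.
\end{proof}

\begin{lem}\label{geom}
Let $K\in\cT_E$, let $F\supset E$ be a facet of $K$, and let $v\in H^1(K)$.
\begin{enumerate}
\item[(a)] The mean $m=\int_0^1v\,d\xi$ satisfies
$N(m)+\|v|_F-m\|_Z\lesssim\|v\|_{1,K}$.
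\item[(b)] If $N(q)<\infty$ and $q(0,\cdot)=0$, then $q\in H^1(K)$ and
$\|q\|_{1,K}\lesssim N(q)$.
\item[(c)] $\|\rho^{-1}\varphi_{a_F}v\|_{1,K}\lesssim\|v\|_{1,K}+\|v|_F\|_Z$.
\item[(d)] $\|\theta_Ev\|_{1,K}\lesssim\|v\|_{1,K}$.
\item[(e)] If $F\in\cF_0$, then $\|X_F(v|_F)\|_{1,K_F^-}\lesssim\|v\|_{1,K}$.
\end{enumerate}
\end{lem}

\begin{proof}
On $K^0=K\cap\{\rho<1/2\}$, the vectors $\partial_tx/(h\rho)$,
$\partial_\xi x/(h\rho)$, and $\partial_yx$ are bounded. By shape regularity, the
modulus of their determinant is bounded below. The Jacobian is thus comparable to
$h^2\rho^2$, and
\[
 \|\nabla v\|_{K^0}^2+h^{-2}\|v\|_{K^0}^2\simeq
 \int_0^1\big(N(v)^2+\|\partial_\xi v\|_Z^2\big)\,d\xi,\qquad
 \Big\|\frac{v}{h\rho}\Big\|_{K^0}^2\simeq\int_0^1\|v\|_Z^2\,d\xi .
\]
The first equivalence gives (b). It also gives (a), by Jensen's inequality and
$|v|_F-m|\le\int_0^1|\partial_\xi v|\,d\xi$. For (c), combine both equivalences
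with
\[
 0\le\varphi_{a_F}/\rho\le1,\qquad
 |\nabla(\varphi_{a_F}/\rho)|\lesssim(h\rho)^{-1},\qquad
 |v|\le\big|v|_F\big|+\int_0^1|\partial_\xi v|\,d\xi .
\]

Part (d) is clear for $d=2$. For $d=3$ we have
$0\le\varphi_{z_2}\le1-\varphi_{z_1}\simeq|x-z_1|/h$ on $K$, and likewise with
the indices exchanged. So $\theta_E$ is bounded and
$|\nabla\theta_E|\lesssim|x-z_1|^{-1}+|x-z_2|^{-1}$. Hardy's inequality in
$\mathbb R^3$, applied to an extension of $v$, gives
$\||x-z_i|^{-1}v\|_K\lesssim\|v\|_{1,K}$, and (d) follows.

Part (e) is classical \cite{BS,MS}; here is a short proof. By scaling and the
trace theorem, it suffices to bound $X_F:H^{1/2}(F)\to H^1$ on the reference
simplex. There $X_Fj(x',s)$ is the mean of $j(x'+s\tilde x)$ over $\tilde x\in F$.
Extend $j$ to $H^{1/2}(\mathbb R^{d-1})$. The Fourier transform of $X_Fj$ in $x'$
is $\hat\jmath(\zeta)\Phi(s\zeta)$, where $\Phi(\zeta)$ is the mean of
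$e^{i\zeta\cdot\tilde x}$. The $L^2$ bound follows from $|\Phi|\le1$. With
$\nu=\zeta/|\zeta|$, the squared norm of the gradient is at most a multiple of
\[
 \int|\zeta|\,|\hat\jmath(\zeta)|^2\int_0^\infty
 \big(|\Phi(r\nu)|^2+|\partial_r\Phi(r\nu)|^2\big)\,dr\,d\zeta .
\]
The function $r\mapsto\Phi(r\nu)$ is the Fourier transform of the density of
$\nu\cdot\tilde x$. This density is supported in $[-1,1]$ and bounded uniformly in
$\nu$. By Plancherel's theorem the inner integral is uniformly bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lift}]
Property (i) is evident from the construction. We next prove (iii). Every
$J\in\cA(K)$ has $\alpha_J\ge\alpha_K$, and every $J\in\cA(K_F^\pm)$ has
$\alpha_J\ge\alpha_F$. Hence Lemma~\ref{geom}(b),(c) give
\begin{equation}\label{assembly}
 \|L_Ew\|_{\alpha,\omega_E}^2\lesssim\sum_J\alpha_JN(q_J)^2
 +\sum_{F\in\cF_E}\alpha_F\Big(\|X_F\jump{w}_F\|_{1,K_F^-}^2+\|D_F|_F\|_Z^2\Big).
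\end{equation}
We bound each term by $M^2$, where $M=\|w\|_{\alpha,\omega_E}$. For the terms with
$X_F$ this is Lemma~\ref{geom}(e).

Let $m_K=\int_0^1w|_K\,d\xi$, with $m_{K_D}=0$, and let $\mu_J=m_J-m_{J'}$. By
Lemma~\ref{geom}(a),
\[
 \jump{w}_F=m_{K_F^-}-m_{K_F^+}+\varepsilon_F,\qquad
 \alpha_F\|\varepsilon_F\|_Z^2\lesssim M^2,\qquad
 \alpha_JN(\mu_J)^2\lesssim M^2 .
\]
Summation along $\pi_J$, where $\alpha_F\ge\beta_J$, gives
$G_J=\mu_J+\varepsilon_J$ with $\beta_J\|\varepsilon_J\|_Z^2\lesssim M^2$. Since
$\alpha_J\delta_J^2=\beta_J/4$, estimate \eqref{f2} yields
\begin{equation}\label{key}
 \alpha_JN(q_J)^2+\beta_J\|\mu_J-q_J\|_Z^2+\beta_J\|G_J-q_J\|_Z^2\lesssim M^2 .
\end{equation}
The sum of $\mu_J$ over $\cA(K)$ telescopes to $m_K-m_{\rm root}$. Therefore, on $Z$,
\begin{equation}\label{defect}
 D_F|_F=\varepsilon_F+\sum_{J\in\cA(K_F^-)}(\mu_J-q_J)
 -\sum_{J\in\cA(K_F^+)}(\mu_J-q_J).
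\end{equation}
Common terms cancel, and the others have $\alpha_F\le\beta_J$ by
Lemma~\ref{tree}. Thus $\alpha_F\|D_F|_F\|_Z^2\lesssim M^2$, and
$\|L_Ew\|_{\alpha,\omega_E}\lesssim M$. Now Lemma~\ref{geom}(d) proves (iii).

For (ii), note that $\varphi_{a_F}/\rho$ equals one on $F$ and zero on the other
facet of $K_F^-$ containing $E$. So on $F\in\cF_E$ the traces of $L_Ew$ are
$\jump{w}_F+Y_{K_F^+}$ from $K_F^-$ and $Y_{K_F^+}$ from $K_F^+$. This includes
Dirichlet facets, since $K_D$ is then the root and $Y_{K_D}=0$. Hence
$\jump{L_Ew}_F=\jump{w}_F$. The function $\theta_E$ has no jumps, and it vanishes
outside $\omega_E$ and on every facet not containing $E$. Finally
$\sum_E\theta_E=1$; for $d=3$ this follows from
$\sum_{\tilde z\ne z}\varphi_{\tilde z}=1-\varphi_z$. These facts give (ii).
\end{proof}

\subsection{The lifting of piecewise polynomials}

For $w\in\PP_k(\cT)$, $k\ge0$, put $d_J=(w|_J-w|_{J'})|_E$ and define the
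quadratic forms
\begin{equation}\label{defB}
 \cJ_E(w)=\sum_{F\in\cF_E}\frac{\alpha_F}{h_F}\|\jump{w}_F\|_F^2,\qquad
 B_E(w)=\cJ_E(w)+\sum_J\sqrt{\alpha_J\beta_J}\,\|d_J\|_E^2 .
\end{equation}
Let $B(w)=\sum_EB_E(w)$, and let $B(\cdot,\cdot)$ be the associated symmetric
bilinear form. The last sum in \eqref{defB} is what the usual jump estimators miss.

\begin{lem}\label{poly}
For all $w\in\PP_k(\cT)$ and $v\in H^1_D$,
\[
 \|L_Ew\|_{\alpha,\omega_E}^2\lesssim_kB_E(w)\lesssim_k\|w-v\|_{\alpha,\omega_E}^2 .
\]
Consequently, $\|Lw\|_\alpha^2\lesssim_kB(w)\lesssim_k\|w-v\|_\alpha^2$.
\end{lem}

\begin{proof}
Let $p$ be a polynomial of degree at most $k$ on $F\in\cF_E$, and regard $p^0=p|_E$
as a function on $Z$ independent of $t$. Both $p-p^0$ and $Sp-p^0$ are
polynomials in $(\rho,y)$ that vanish at $\rho=0$, so they lie in $L^2(Z)$. By
finite dimensionality and scaling,
\begin{multline}\label{fd}
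 \|p^0\|_E+\|p-p^0\|_Z+\|Sp-p^0\|_Z+\|\rho Sp\|_Z\\
 +h\|\rho\,\partial_ySp\|_Z+\|X_Fp\|_{1,K_F^-}\lesssim_kh^{-1/2}\|p\|_F .
\end{multline}
We apply this to the jumps along $\pi_J$, whose signed restrictions to $E$ add up
to $d_J$. Since
\[
 q_J=(1-e^{-\delta_Jt})\,d_J+T_{\delta_J}(SG_J-d_J),
\]
each of the functions $H=d_J$, $G_J$, $SG_J$ satisfies
\begin{equation}\label{near}
 \beta_J\|H-q_J-e^{-\delta_Jt}d_J\|_Z^2\lesssim_k\cJ_E(w).
\end{equation}
Furthermore, by \eqref{delta},
\begin{equation}\label{exact}
 \beta_J\|e^{-\delta_Jt}d_J\|_Z^2=\frac{\beta_J}{2\delta_J}\|d_J\|_E^2
 =\sqrt{\alpha_J\beta_J}\,\|d_J\|_E^2 .
\end{equation}
From \eqref{f1} and \eqref{fd}--\eqref{exact} we get
$\alpha_JN(q_J)^2+\beta_J\|d_J-q_J\|_Z^2\lesssim_kB_E(w)$. Identity \eqref{defect}
remains true with $d_J$ in place of $\mu_J$ and $\jump{w}_F-\jump{w}_F^0$ in place
of $\varepsilon_F$. By Lemma~\ref{tree} and \eqref{fd}, all terms in
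\eqref{assembly} are therefore $\lesssim_kB_E(w)$. This is the first inequality.

The functions $w$ and $w-v$ have the same jumps, hence the same $G_J$ and $q_J$.
The trace inequality and \eqref{key}, both applied to $w-v$, give
\[
 \cJ_E(w)+\beta_J\|G_J-q_J\|_Z^2\lesssim\|w-v\|_{\alpha,\omega_E}^2 .
\]
The second inequality now follows from \eqref{exact} and \eqref{near} with
$H=G_J$. The global bounds follow by Lemma~\ref{geom}(d) and summation.
\end{proof}

\section{Error estimators and indicators}

Let $w\in H^1(\cT)$ be any approximation of $u$; no Galerkin orthogonality is
assumed. Define the coarse space
\[
 V_0=P\,\PP_0(\cT)\subset H^1_D .
\]
It is spanned by the functions $P1_K$, $K\in\cT$, which are supported in
$\omega_K$ and are given in closed form by Remark~\ref{closed}. Let
$s_0,u_0\in V_0$ be the unique solutions of
\begin{equation}\label{coarse}
 a_h(s_0,v)=a_h(Lw,v),\qquad a_h(u_0,v)=\Res(v)\qquad\forall\,v\in V_0 .
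\end{equation}
Both problems have the same sparse matrix, which does not depend on $w$. (If the
functions $P1_K$ are linearly dependent, the systems are semidefinite and
consistent.) This is the only nonlocal step.

\subsection{Potential recovery}

The recovered potential is
\begin{equation}\label{pot}
 \hat s=Pw+s_0\in H^1_D .
\end{equation}
By \eqref{coarse}, it minimizes $\en{w-v}$ over $v\in Pw+V_0$. Unlike the averaged
gradient of \cite{CHZ}, the field $\nabla\hat s$ is curl free.

\subsection{Equilibrated flux recovery}

Fix a smooth function supported in a ball inside the reference simplex, with
nonzero integral. Let $\vartheta_K$ be its affine transplant to $K$, normalized to
have integral one. The regularized Poincar\'e operator is
\[
 I_K\bp(x)=\int_K\vartheta_K(\tilde x)\int_0^1
 (x-\tilde x)\cdot\bp\big(\tilde x+s(x-\tilde x)\big)\,ds\,d\tilde x .
\]
Costabel and McIntosh \cite{CM} proved that, on a bounded domain star-shaped with
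respect to a ball containing the support of the weight, this operator is bounded
from $L^2$ to $H^1$. By affine scaling, and by the fundamental theorem of calculus,
\begin{equation}\label{CM}
 \|I_K\bp\|_{1,K}\lesssim\|\bp\|_K,\qquad I_K\nabla v=v-(\vartheta_K,v)_K .
\end{equation}
Extend $I_K\bp$ by zero outside $K$, and let $\Res_0(v)=\Res(v)-a_h(u_0,v)$.
Define $\btau_0\in L^2(\Omega)^d$ on each element by
\begin{equation}\label{tau}
 (\btau_0,\bp)_K=\Res_0(PI_K\bp)\qquad\forall\,\bp\in L^2(K)^d .
\end{equation}
No boundary value problem is solved here. The field $\btau_0|_K$ results from
applying the transposes of the integral operators $P$ and $I_K$ to the residual on
$\omega_K$; the transpose of $I_K$ is, up to sign, Bogovski\u{\i}'s operator. The
recovered flux is
\begin{equation}\label{flux}
 \hat\bsigma=-A\nabla_hw-A\nabla u_0-\btau_0 .
\end{equation}

\begin{lem}\label{equil}
The flux $\hat\bsigma$ belongs to $\Sigma_f$.
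\end{lem}

\begin{proof}
Let $v\in H^1_D$. By \eqref{CM}, $\sum_KI_K\nabla v=v-c$ for some
$c\in\PP_0(\cT)$. Since $Pv=v$ and $\Res_0$ vanishes on $V_0$, we have
$(\btau_0,\nabla v)=\Res_0(v-Pc)=\Res_0(v)$. Hence
$-(\hat\bsigma,\nabla v)=a_h(w,v)+\Res(v)=(f,v)-(g,v)_{\Gamma_N}$.
\end{proof}

\subsection{The equilibrated estimator}

The indicators and the estimator are
\begin{equation}\label{eta}
 \eta_{\sigma,K}=\|A^{-1/2}\hat\bsigma+A^{1/2}\nabla_hw\|_K,\qquad
 \eta_{s,K}=\en{w-\hat s}_K,\qquad \eta^2=\eta_\sigma^2+\eta_s^2 ,
\end{equation}
where $\eta_\sigma^2=\sum_K\eta_{\sigma,K}^2$ and $\eta_s^2=\sum_K\eta_{s,K}^2$.

\subsection{A network estimator}\label{sec:net}

Now let $w\in\PP_k(\cT)$, $k\ge1$, and let $g$ be a polynomial of degree at most
$k-1$ on each Neumann facet. Put $r_K=f+\nabla\cdot(A\nabla w)$ on $K$. For
$F\in\cF_I$, let $j_F$ be the sum of the two outward normal components of
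$A\nabla_hw$, and let $K_F=K_F^+$. For $F\in\cF_N$, let
$j_F=A\nabla_hw\cdot\bn+g$, and let $K_F$ be the element containing $F$. Set
\[
 \eta_{\rm res}^2=\sum_K\frac{h_K^2}{\alpha_K}\|r_K\|_K^2
 +\sum_{F\in\cF_I\cup\cF_N}\frac{h_F}{\alpha_{K_F}}\|j_F\|_F^2 .
\]
Integration by parts shows that the formula
\begin{equation}\label{ext}
 \Res(v)=\sum_K(r_K,v)_K-\sum_{F\in\cF_I\cup\cF_N}(j_F,v|_{K_F})_F
\end{equation}
extends the residual from $H^1_D$ to $H^1(\cT)$. On $\PP_0(\cT)$ the form $B$ is a
weighted graph Laplacian grounded at $K_D$, so it is positive definite. Let
$c_1,c_2\in\PP_0(\cT)$ solve
\[
 B(c_1,c)=\Res(c),\qquad B(c_2,c)=B(w,c)\qquad\forall\,c\in\PP_0(\cT),
\]
and define
\begin{equation}\label{etanet}
 \eta_{\rm net}^2=\eta_{\rm res}^2+B(c_1)+B(w-c_2).
\end{equation}
No singular function enters the computation of $\eta_{\rm net}$.

\section{Global reliability and efficiency}

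We can now state the main result.

\begin{thm}[Guaranteed reliability and robust efficiency]\label{main}
Let $d=2$ or $3$. For every $w\in H^1(\cT)$, the estimator \eqref{eta} satisfies
\[
 \en{u-w}\le\eta\le C\,\en{u-w},
\]
where $C$ depends only on $d$, $\kappa$, and the shape regularity of $\cT$.
\end{thm}

\begin{proof}
Combine Lemma~\ref{ps} with Lemmas~\ref{lemc} and \ref{lemnc} below.
\end{proof}

\begin{lem}\label{lemc}
The conforming error satisfies $\ec\le\eta_\sigma\lesssim\ec$.
\end{lem}

\begin{proof}
The first inequality holds by Lemma~\ref{equil}. Lemma~\ref{ps} and
\eqref{coarse} give $\en{u_0}\le\ec$, so $|\Res_0(v)|\le2\ec\en{v}$ on $H^1_D$.
Take $\bp=A^{-1}\btau_0$ in \eqref{tau}, and put $v=\sum_KI_K\bp$. By
Theorem~\ref{lift} and \eqref{CM},
\[
 \|A^{-1/2}\btau_0\|^2=\Res_0(Pv)\lesssim\ec\|v\|_\alpha
 \lesssim\ec\|A^{1/2}\bp\|=\ec\|A^{-1/2}\btau_0\| .
\]
Hence $\eta_\sigma\le\en{u_0}+\|A^{-1/2}\btau_0\|\lesssim\ec$.
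\end{proof}

\begin{lem}\label{lemnc}
The nonconforming error satisfies $\enc\le\eta_s\lesssim\enc$.
\end{lem}

\begin{proof}
The first inequality holds because $\hat s\in H^1_D$. Let $v\in H^1_D$ and
$e=w-v$. The function $P(w-\bar e)$ belongs to $Pw+V_0$. Since $Lv=0$,
\[
 w-P(w-\bar e)=\bar e+L(e-\bar e).
\]
As $\nabla_h\bar e=0$, the minimality of $\hat s$, Theorem~\ref{lift}, and
\eqref{poin} give
\[
 \eta_s\le\en{L(e-\bar e)}\lesssim\|e-\bar e\|_\alpha\lesssim\en{w-v}.
\]
Now take the infimum over $v$.
\end{proof}

\subsection{Reliability and efficiency of $\eta_{\rm net}$}

\begin{thm}\label{net}
Under the assumptions of Section~\ref{sec:net},
\[
 \en{u-w}\lesssim_k\eta_{\rm net}\lesssim_k\en{u-w}+\osc .
\]
\end{thm}

\begin{proof}
We begin with $\enc$. By Lemma~\ref{poly},
\[
 \enc^2\le\en{w-P(w-c_2)}^2=\en{L(w-c_2)}^2\lesssim_kB(w-c_2).
\]
Conversely, $c_2$ minimizes $B(w-c)$ over $\PP_0(\cT)$. For $v\in H^1_D$ and
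$e=w-v$, Lemma~\ref{poly} and \eqref{poin} give
\[
 B(w-c_2)\le B(w-\bar e)\lesssim_k\|e-\bar e\|_\alpha^2\lesssim\en{w-v}^2 .
\]
Thus $B(w-c_2)\lesssim_k\enc^2$.

We turn to $\ec$. By \eqref{ext} and the trace inequality,
$|\Res(v)|\lesssim\eta_{\rm res}\|v\|_\alpha$ on $H^1(\cT)$. For $v\in H^1_D$,
Lemma~\ref{poly} gives
$B(\bar v)\lesssim_k\|\bar v-v\|_\alpha^2\lesssim\en{v}^2$. Therefore
\[
 \Res(v)=\Res(v-\bar v)+B(c_1,\bar v)
 \lesssim_k\big(\eta_{\rm res}+B(c_1)^{1/2}\big)\en{v},
\]
which bounds $\ec$ from above. Conversely,
$\en{Pc_1}=\en{Lc_1}\lesssim\|Lc_1\|_\alpha\lesssim_kB(c_1)^{1/2}$, so
\[
 B(c_1)=\Res(Pc_1)+\Res(Lc_1)\lesssim_k(\ec+\eta_{\rm res})\,B(c_1)^{1/2}.
\]
Finally, testing the residual with element and facet bubbles gives the standard
bound $\eta_{\rm res}\lesssim_k\ec+\osc$ \cite{BV,Pet}. It needs no
quasi-monotonicity, because $\alpha_{K_F}$ is the largest coefficient on the
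support of the bubble of $F$. Lemma~\ref{ps} now gives both assertions.
\end{proof}

\subsection{Local efficiency without the global step}\label{sec:local}

Let $\chi\ge1$ be the largest of the ratios $\alpha_J/\beta_J$ over all ridges. It
is at most the contrast $\max_K\alpha_K/\min_K\alpha_K$. It equals one if the
coefficient is quasi-monotone around each ridge.

\begin{thm}\label{local}
\begin{enumerate}
\item[(a)] For $w\in\PP_k(\cT)$,
\[
 \enc\lesssim_k\chi^{1/4}
 \Big(\sum_{F\in\cF_0}\alpha_Fh_F^{-1}\|\jump{w}_F\|_F^2\Big)^{1/2}.
\]
\item[(b)] If $w\in H^1(\cT)$ and $\int_F\jump{w}_F=0$ for all $F\in\cF_0$, then
\[
 \en{w-Pw}_K\lesssim\chi^{1/4}\,\en{u-w}_{\omega_K}\qquad\forall\,K\in\cT .
\]
\end{enumerate}
\end{thm}

\begin{proof}
For $w\in\PP_k(\cT)$, summing \eqref{fd} along $\pi_J$ gives
$\beta_J\|d_J\|_E^2\lesssim_k\cJ_E(w)$. Hence
\begin{equation}\label{BJ}
 B_E(w)\lesssim_k\chi^{1/2}\cJ_E(w).
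\end{equation}
Since $\enc\le\en{Lw}$, part (a) follows from Lemma~\ref{poly}.

For (b), let $e=w-u$, so that $w-Pw=L(e-\bar e)+L\bar e$. By Theorem~\ref{lift}
and \eqref{poin}, $\en{L(e-\bar e)}_K\lesssim\en{e}_{\omega_K}$. The constant
$\jump{\bar e}_F$ is the mean of $\jump{\bar e-e}_F$ over $F$. So the trace
inequality and \eqref{poin} give $\cJ_E(\bar e)\lesssim\en{e}_{\omega_E}^2$. By
Lemma~\ref{geom}(d), and by Lemma~\ref{poly} and \eqref{BJ} with $k=0$, we obtain
$\en{L\bar e}_K^2\lesssim\chi^{1/2}\en{e}_{\omega_K}^2$.
\end{proof}

\begin{rem}\label{repair}
Consider the setting of \cite{CHZ}, where $d=2$ and $u_\cT$ is the nonconforming
solution of odd order $k$. The proof of \cite[Lemma~5.3]{CHZ} bounds the sum in
(a) by a multiple of $\eta_\rho^2$. So \eqref{chz} holds with
$C_r\lesssim_k\chi^{1/4}$.

The Raviart--Thomas flux of \cite{CHZ} has divergence $f_{k-1}$ and Neumann trace
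$g$, and its indicators are robustly locally efficient
\cite[Theorem~4.6, Lemma~5.6]{CHZ}. With the Poincar\'e constant $h_K/\pi$ of a
convex element, Lemma~\ref{ps} gives
\[
 \en{u-u_\cT}^2\le\big(\eta_\sigma^{RT}+\pi^{-1}\osc\big)^2+\en{u_\cT-s}^2
 \qquad\forall\,s\in H^1_D .
\]
For $s=\hat s$, this guaranteed bound is robustly efficient up to oscillation,
and both recovered fields are in closed form. For $s=Pu_\cT$, it is entirely
local, with local efficiency constant $\lesssim_k\chi^{1/4}$.
\end{rem}

\section{A checkerboard test problem}

We finally show that a nonlocal step is needed and that the exponent $1/4$ cannot
be lowered. Let $\Omega=(-1,1)^2$ and $\Gamma_D=\partial\Omega$, and let
$Q_1,\dots,Q_4$ be the open quadrants of $\Omega$. Given integers $m\ge0$ and
$n\ge2m+3$, put
\[
 h=1/n,\qquad R=n^2 .
\]
The mesh consists of the squares of side $h$, each cut by a diagonal. For
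$i=1,2,3$, let the scalar coefficient $A_i$ equal $R$ on $Q_1\cup\Omega_i$ and $1$
elsewhere, where
\[
 \Omega_1=Q_3,\qquad \Omega_2=(-(2m+1)h,0)^2,\qquad
 \Omega_3=Q_3\setminus[-h,0]^2 .
\]
Thus $A_1$ is the checkerboard. Li \cite{Li} also compares a checkerboard with a
truncated one, using a load for which the conforming solution vanishes. Here the
loss has to come from the nonconforming error, so different data are needed.

We say that an estimator $\tilde\eta=(\sum_K\tilde\eta_K^2)^{1/2}$ has
\emph{range $m$} if $\tilde\eta_K$ depends on the coefficient only through its
values within $m$ layers of elements around $K$. It may depend in any way on the
mesh, the load, and the discrete solution.

\begin{thm}\label{neg}
Let $n$ also exceed a suitable absolute constant. There is a piecewise linear load
$f$ for which the three problems have the same Crouzeix--Raviart solution $u_\cT$
and the following statements hold, with absolute constants.
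\begin{enumerate}
\item[(a)] For $A_1$ we have $\en{u-u_\cT}\gtrsim R^{1/4}$, whereas the terms in
\eqref{chz} satisfy $\eta_\sigma^{RT}+\eta_\rho+\osc\lesssim1$.
\item[(b)] If an estimator of range $m$ satisfies
\[
 \en{u-u_\cT}\le C_r(\tilde\eta+\osc),\qquad
 \tilde\eta\le C_e(\en{u-u_\cT}+\osc)
\]
for all three problems, then $C_r(1+C_e)\gtrsim(m+1)^{-1/2}R^{1/4}$.
\end{enumerate}
\end{thm}

\begin{proof}
\emph{Step 1: the discrete solution.}
Let $\zeta=(1-x_1^2)(1-x_2^2)$. Let $\Theta$ be the continuous function of the
polar angle that is $1$ on $Q_1$, $0$ on $Q_3$, and affine in the angle on $Q_2$
and $Q_4$. Let $U\in H^1_D$ be the piecewise linear function that vanishes at the
origin and equals $\zeta\Theta$ at all other vertices. Denote the
Crouzeix--Raviart basis by $\psi_F$, $F\in\cF_I$, and set
\[
 w=U+\tilde\varphi,\qquad
 \tilde\varphi=\tfrac12\sum_{F:\ 0\in F\subset\overline Q_1}\psi_F .
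\]
On $Q_1$, the function $\tilde\varphi$ is the hat function $\varphi_0$ of the
origin. Outside $Q_1$ it is nonzero only on one triangle of $Q_2$ and one of
$Q_4$. Hence $w$ is the nodal interpolant of $\zeta$ on $Q_1$, and $w=0$ on $Q_3$.
In particular, $A_i\nabla_hw$ does not depend on $i$.

\emph{Step 2: the load.}
The number $\ell_F=a_h(w,\psi_F)$ is $|F|$ times the jump of the normal component
of $A_i\nabla_hw$. Put $\varrho_F=h+\operatorname{dist}(0,F)$. On $Q_1$ we have
$\nabla w=\nabla\zeta+O(h)$, and the normal derivative of $\zeta$ vanishes on the
axes. On $Q_2$ and $Q_4$, the derivatives of $\zeta\Theta$ of order $j=1,2$ are
$O(|x|^{-j})$. On triangles touching the origin, $|\nabla w|\lesssim1/h$. Therefore
\[
 |\ell_F|\lesssim
 \begin{cases}
 Rh^2+h/\varrho_F\le2,& F\subset\overline Q_1,\\
 h/\varrho_F,& F\text{ on a negative half-axis},\\
 h^2/\varrho_F^2,&\text{otherwise}.
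 \end{cases}
\]
For each $F\in\cF_I$ choose an adjacent triangle $K(F)$, lying in $Q_1$ if
$F\subset\overline Q_1$, and let
\[
 f=\sum_{F\in\cF_I}\frac{3\,\ell_F}{|K(F)|}\,\psi_F\,1_{K(F)} .
\]
On a triangle $K$, the functions $\psi_F$ are orthogonal with squared norm $|K|/3$.
So $(f,\psi_F)=\ell_F$, and $u_\cT=w$ for all three coefficients. There are $O(n^2)$
edges in $\overline Q_1$. Hence, for each coefficient,
\begin{equation}\label{data}
 \osc^2\le\sum_K\frac{h_K^2}{\alpha_K}\|f\|_K^2
 \lesssim\sum_F\frac{\ell_F^2}{\alpha_{K(F)}}
 \lesssim\frac{n^2}{R}+\sum_{j\ge1}j^{-2}+\sum_{j\ge1}j\cdot j^{-4}\lesssim1 .
\end{equation}

\emph{Step 3: upper bounds for $A_2$ and $A_3$.}
Let $v_{CR}$ be the Crouzeix--Raviart interpolant of $v\in H^1_D$. Then
$a_h(w,v-v_{CR})=0$ and $\|v-v_{CR}\|_K\lesssim h_K\|\nabla v\|_K$. Thus
$\Res(v)=(f,v-v_{CR})$, and \eqref{data} gives $\ec\lesssim1$ for all three
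coefficients.

To bound $\enc$, take $v=U+\varphi_0$ for $A_3$ and
$v=U+\sum_{z\in\overline\Omega_2}\varphi_z$ for $A_2$. In both cases $v\in H^1_D$,
and $v-w$ is constant on $Q_1$ and on $\Omega_i$. Elsewhere its gradient is
$O(1/h)$ and is nonzero on $O(m+1)$ triangles. By Lemma~\ref{ps},
\begin{equation}\label{small}
 \en{u-w}^2\lesssim m+1\qquad\text{for }A_2\text{ and }A_3 .
\end{equation}

\emph{Step 4: a lower bound for $A_1$.}
Let $\mathcal E=\en{u-w}^2$. For $0<r\le1$, let $p(r)$ be the mean of $u-w$ over the
quarter circle of radius $r$ in $Q_1$, minus the corresponding mean in $Q_3$. On
each of these quadrants, $u-w$ is an $H^1$ function that vanishes on
$\partial\Omega$. The Cauchy--Schwarz, trace, and Friedrichs inequalities give
\[
 \int_0^1|p'|^2\,r\,dr+p(1)^2\lesssim\frac{\mathcal E}{n^2},
 \qquad\text{hence}\qquad
 p(h)^2\lesssim(1+\ln n)\frac{\mathcal E}{n^2}\le\frac{\mathcal E}{n}.
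\]
The same difference of means for $u$ equals $p(r)+1+O(r)$. Since
$u\in H^1(\Omega)$, this difference is bounded by the integral of the modulus of
the angular derivative of $u$ over the full circle, for almost every $r$. Also
$\|\nabla_hw\|_{\{|x|<h\}}\lesssim1$. Therefore
\[
 \int_0^h|p+1|^2\,\frac{dr}{r}\lesssim\|\nabla u\|_{\{|x|<h\}}^2+1
 \lesssim\mathcal E+1 .
\]
As a function of $\ln(h/r)$, then, $p+1$ belongs to $H^1(0,\infty)$, and
\[
 |p(h)+1|^2\le2\Big(\int_0^h|p+1|^2\,\frac{dr}{r}\Big)^{1/2}
 \Big(\int_0^h|p'|^2\,r\,dr\Big)^{1/2}\lesssim\frac{\mathcal E+1}{n}.
\]
The bounds on $p(h)$ and $p(h)+1$ together imply $n\lesssim\mathcal E+1$. For large
$n$ this gives $\en{u-w}\gtrsim n^{1/2}=R^{1/4}$.

\emph{Step 5: proof of (a).}
For $k=1$, the flux of \cite{CHZ} differs from $-A\nabla w$ on $K$ by the lowest
order Raviart--Thomas field with outward flux $(f,\psi_F)_K$ through each edge $F$.
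So $\eta_\sigma^{RT}\lesssim1$ by scaling and \eqref{data}. The weighted averaging
that defines $\eta_\rho$ gives
\[
 \eta_\rho^2\lesssim\sum_{F\in\cF_0}\alpha_Fh_F
 \|\jump{\nabla_hw\cdot\mathbf t_F}\|_F^2 ,
\]
with $\mathbf t_F$ a unit tangent; see the proof of \cite[Lemma~5.7]{CHZ}. The
function $w$ jumps only across edges of the two triangles in $Q_2\cup Q_4$ from
Step~1. On these edges $\alpha_F=1$ and $|\nabla_hw|\lesssim1/h$. Thus
$\eta_\rho\lesssim1$, and (a) follows from Step~4 and \eqref{data}.

\emph{Step 6: proof of (b).}
The $m$-layer patch of $K$ lies in a square of side $(2m+1)h$. If the patch contains
no triangle of $[-h,0]^2$, then $A_1=A_3$ on it. Otherwise its part in $Q_3$ lies in
$\overline\Omega_2$, and $A_1=A_2$ on it. Hence, by \eqref{small} and \eqref{data},
\[
 \tilde\eta(A_1)^2\le\tilde\eta(A_2)^2+\tilde\eta(A_3)^2\lesssim C_e^2\,(m+1).
\]
Reliability for $A_1$ and Step~4 give
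$R^{1/4}\lesssim C_r\big(C_e\sqrt{m+1}+1\big)$, which implies (b).
\end{proof}

\begin{rem}
Part (a) contradicts \cite[Theorem~5.1]{CHZ}. The gap is in the proof of Lemma~3.6
there, which uses
\[
 \int_F\jump{w}_F\,\nabla^\perp\psi\cdot\bn_F\,ds
 \le C\,h_F^{-1/2}\|\jump{w}_F\|_F\,\|\nabla\psi\|_{K_F^-}
\]
with a uniform constant. After integration by parts along $F$, the left side
contains the values of $\psi$ at the ends of $F$, which the $H^1$ norm does not
control. By (b), the residual estimator of \cite{CHZb} for the Crouzeix--Raviart
element cannot be robust either. The Prager--Synge inequality, the flux recovery,
and the efficiency bounds of \cite{CHZ} are not affected. By Remark~\ref{repair},
the order $R^{1/4}$ is sharp in both (a) and (b).
\end{rem}

\end{document}
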